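# A sharp non-vanishing theorem for exterior products of zero-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the generalized Hodge conjecture, Kerr proved that the exterior product of two zero-cycles with independent fields of definition is nonzero if the first has a nonzero higher cycle class and the second has a higher Abel–Jacobi class that survives in a certain quotient. We prove an exact, unconditional product formula for the transcendental parts of these invariants. It strengthens Kerr's theorem and determines precisely when the quotient can be dropped. For the generic degree-zero cycle on a curve, this is possible if and only if the Jacobian is not of CM type. We also show, by a counterexample over $\bar{\mathbb Q}$, that the statement without the quotient is false in general.

## 1. Introduction

### 1.1. Setting and known results

Fix an algebraically closed field $k\subset\mathbb C$. Unless stated otherwise, varieties are smooth, projective and connected over $k$. Chow groups and cohomology have rational coefficients.

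A *cycle* is an element $z\in CH^p(Y_{k(S)})$. A *spread* of $z$ is a class in $CH^p(S\times Y)$ with generic fibre $z$. The product $z_1\times z_2$ is always taken over $k(S_1\times S_2)$, so the two fields of definition are algebraically independent. A nonzero cycle stays nonzero over every extension field.

Let $\mathcal L^\bullet$ be Lewis's filtration [Le]. A cycle $z\in\mathcal L^j$ has a higher cycle class $cl^j(z)$. If this vanishes, $z$ has a higher Abel–Jacobi class, with successive images [Ke, §2.4]
$$AJ^{j-1}(z)\ \mapsto\ AJ^{j-1}(z)^{tr}\ \mapsto\ \overline{AJ^{j-1}(z)^{tr}}.$$

Refining an argument of Nori, Rosenschon and Saito [RS1, Theorem 2.6] proved non-vanishing of products using the invariants $cl^0$, $cl^1$ and $AJ^0$. Kerr treated the higher invariants. We write GHC for the generalized Hodge conjecture.

**Kerr's theorem** [Ke, Theorem 2′]. *Let $k=\bar{\mathbb Q}$ and assume GHC. Let $z_1\in\mathcal L^i$ and $z_2\in\mathcal L^j$ be zero-cycles with $cl^i(z_1)\ne0$. Then $z_1\times z_2\neq0$ if either*

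1. *$cl^j(z_2)\neq0$, or*
2. *$\overline{AJ^{j-1}(z_2)^{tr}}\ne0$ and $cl^j(z_2)=\dots=cl^{\dim Y_2}(z_2)=0$.*

Without GHC, Kerr proves case 2 when $\dim S_1=i$, $\dim S_2=j-1$, $z_1$ acts nontrivially on holomorphic $i$-forms, and $z_2$ has a homologically trivial spread.

He writes that he would have preferred to assume only $AJ^{j-1}(z_2)^{tr}\neq0$. He obtains this only under GHC and Künneth conditions on coniveau, which fail for example when $S_1=S_2$ [Ke, Remark 6(iii)].

There are versions for higher Chow cycles in which one factor is defined over $k$; see [RS2] and [KL, Theorem 6.2]. I know of no later improvement of Kerr's theorem itself.

### 1.2. New results

"Hodge structure" will mean a finite direct sum of polarizable pure $\mathbb Q$-Hodge structures. A simple one is *transcendental* if $H_{\mathbb C}\neq F^1H_{\mathbb C}$. Every Hodge structure splits functorially as $H=H_{tr}\oplus H_{nt}$, where $H_{tr}$ is the sum of its transcendental simple substructures.

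For $z\in CH^p(Y_{k(S)})$ put
$$A^j=H^{2p-j}(Y)(p)^\vee,\qquad B^j=H^j(S).$$
Both have weight $j$, and $A^j=H^j(Y)$ for zero-cycles. The Deligne class of a spread has components (§2)
$$c_j(z)\in \operatorname{Hom}_{HS}(A^j_{tr},B^j_{tr}),\qquad a_j(z)\in\operatorname{Ext}^1(A^{j+1}_{tr},B^j_{tr}).$$
Call $z$ *detectable* if one of these is nonzero. Detectable cycles are nonzero. For a zero-cycle, $c_j(z)\ne0$ means that the spread acts nontrivially on holomorphic $j$-forms.

Where Kerr's invariants are defined, we have
$$cl^j\mapsto c_j,\qquad (AJ^{j})^{tr}\mapsto a_j\mapsto\overline{(AJ^{j})^{tr}}.$$
The maps to $c_j$ and $a_j$ lose nothing if $j\le2$, or if GHC holds.

Let $\Gamma=\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$. For a Hodge structure $H$, decompose $H_{\bar{\mathbb Q}}=\bigoplus_\alpha H_\alpha$ according to the characters $\alpha$ of the centre of $\operatorname{End}_{HS}(H)$. Set
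$$\Phi(H)=\{\alpha: H_\alpha\not\subset F^1\}.$$
Call $H$ **intersecting** if $\sigma\Phi(H)\cap\Phi(H)\neq\emptyset$ for all $\sigma\in\Gamma$. For example, $H$ is intersecting if it has a transcendental simple factor whose endomorphism algebra has centre $\mathbb Q$.

**Theorem 1.** *Let $z_1\in\mathcal L^i$ and $z_2\in\mathcal L^j$ have arbitrary codimensions, and suppose $V=\operatorname{im}c_i(z_1)\neq0$.*

*(a) If $c_j(z_2)\ne0$, then $cl^{i+j}(z_1\times z_2)\neq0$.*

*(b) If $cl^j(z_2)=0$ and $\overline{AJ^{j-1}(z_2)^{tr}}\neq0$, then $AJ^{i+j-1}(z_1\times z_2)^{tr}\ne0$.*

*(c) If $V$ is intersecting, the conclusion of (b) holds whenever $cl^j(z_2)=0$ and $a_{j-1}(z_2)\neq0$.*

*(d) If $V$ is intersecting and GHC holds, then $z_1\times(-):\operatorname{Gr}^j_{\mathcal L}\to \operatorname{Gr}^{i+j}_{\mathcal L}$ is injective for all $j$, $Y_2$, $S_2$ and all codimensions.*

Parts (a)–(c) use no conjecture. Part (a) is essentially Kerr's argument with holomorphic forms. Parts (a) and (b) contain his theorem: GHC serves only to pass from $cl\neq0$ to $c\neq0$, and the vanishing of the later cycle classes is not needed. Parts (c) and (d) remove the quotient, under a condition on $z_1$ alone.

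The next theorem shows that both (b) and (c) are optimal. Put $V(z)=\bigoplus_j\operatorname{im}c_j(z)$ and
$$\mathsf C(z)=\{\sigma\in\Gamma:\sigma\Phi(V(z))\cap\Phi(V(z))\ne\emptyset\}.$$
In §3 we attach a similar set $\mathsf A(z)\subset\Gamma$ to the classes $a_j(z)$.

**Theorem 2.** *Let $z_1,z_2$ denote zero-cycles.*

*(a) If $V(z_1)$ and $V(z_2)$ are both nonzero, then $z_1\times z_2$ is detectable. If $V(z_2)=0$, then*
$$z_1\times z_2\text{ is detectable}\iff \mathsf C(z_1)\cap\mathsf A(z_2)\neq\emptyset .$$

*(b) Fix $z_1$. Then $z_1\times z_2$ is detectable for every detectable $z_2$ if and only if $V(z_1)$ is intersecting.*

*(c) Fix $z_2$ with $V(z_2)=0$. Then $z_1\times z_2$ is detectable for every $z_1$ with $V(z_1)\ne0$ if and only if some $a_j(z_2)$ survives in Kerr's barred quotient.*

The failure also occurs in the Chow group. For a curve $C$ of genus $g\geq1$, let $\delta_C=\eta-o\in CH_0(C_{k(C)})$, where $\eta$ is the generic point and $o\in C(k)$.

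**Theorem 3.**

*(a) Let $E/\bar{\mathbb Q}$ be a CM elliptic curve. There are an elliptic curve $E'/\bar{\mathbb Q}$ and a cycle $z_E\in\mathcal L^2CH_0((E\times E')_{\bar{\mathbb Q}(E)})$, with homologically trivial spread and $AJ^1(z_E)^{tr}\ne0$, such that for every $C$*
$$\delta_C\times z_E=0\iff \operatorname{Jac}(C)\text{ is isogenous to }E^g.$$

*(b) The product $\delta_C\times z$ is detectable for every detectable cycle $z$ if and only if $\operatorname{Jac}(C)$ is not of CM type.*

*(c) Assume the Hodge conjecture for CM abelian varieties. If $\operatorname{Jac}(C)$ is of CM type, there is a detectable zero-cycle $z$ with $\delta_C\times z=0$.*

Taking $C=E$ in (a) disproves the statement Kerr would have preferred. By iterating (b), $\delta_{C_1}\times\dots\times\delta_{C_m}\times z\neq0$ for every detectable $z$ and any curves whose Jacobians are not of CM type.

A proof of the hypothesis of (c) was announced by OpenAI in 2026; see the accounts in arXiv:2610.17090, §8.1.4, and arXiv:2611.30237. Only Theorems 1(d) and 3(c) assume any form of the Hodge conjecture. We do not prove that every nonzero cycle is detectable; for $k=\bar{\mathbb Q}$ this is predicted by GHC and the Bloch–Beilinson conjecture.

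## 2. The invariants

We work in the derived category of graded-polarizable mixed Hodge structures and use the following standard facts ([Be], [RS1, §1]).

* All $\operatorname{Ext}^n$ with $n\ge2$ vanish. Hence every bounded complex has a *splitting* as the sum of its shifted cohomology objects. Also, the composite of two morphisms that vanish on cohomology is zero.
* For $W$ pure of weight $-1$, we have $\operatorname{Ext}^1(\mathbb Q,W)=J(W):=W_{\mathbb C}/(F^0+W)$.
* Smooth quasi-projective varieties $X$ have complexes $R\Gamma(X)$ satisfying the Künneth formula. There is a cycle map $CH^p(X)\to\operatorname{Hom}(\mathbb Q,R\Gamma(X)(p)[2p])$, compatible with pull-backs and exterior products. For projective $X$ it induces the Abel–Jacobi map.

A spread $Z$ of $z$ therefore gives a morphism
$$[Z]:\mathbf A:=(R\Gamma(Y)(p)[2p])^\vee\longrightarrow \mathbf B:=R\Gamma(S).$$
Choose splittings $\mathbf A\simeq\bigoplus A^j[-j]$ and $\mathbf B\simeq\bigoplus B^j[-j]$. Then $[Z]$ has components $\tilde c_j:A^j\to B^j$ and $\tilde a_j\in\operatorname{Ext}^1(A^{j+1},B^j)$. Define $c_j(z)$ and $a_j(z)$ to be their components between the transcendental summands.

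**Lemma 2.1.**

*(i) If $A^j[-j]\to\mathbf B\to R\Gamma(U)$ is zero for some dense open $U\subset S$, then $c_j=a_{j-1}=0$. In particular, the invariants do not depend on the spread, and they vanish if $z=0$.*

*(ii) The class $c_j$ does not depend on the splittings. Neither does $a_j$, if $c_j=c_{j+1}=0$. Thus detectability is well defined.*

*Proof.* (i) Take a distinguished triangle $\mathbf N\to\mathbf B\to R\Gamma(U)$. The map $H^n(S)\to H^n(U)$ is an isomorphism modulo $F^1$, because $H^n(\mathcal O)$ is a birational invariant of smooth projective varieties. So $F^1H^n(\mathbf N)=H^n(\mathbf N)_{\mathbb C}$ for all $n$. By strictness, there are no nonzero morphisms in either direction between $H^n(\mathbf N)$ and a transcendental simple Hodge structure.

By hypothesis, $A^j_{tr}[-j]\to\bigoplus_n B^n_{tr}[-n]$ factors through $\mathbf N$. Both factors vanish on cohomology, so the composite is zero. Finally, a spread of $0$ is rationally trivial on some $U\times Y$.

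(ii) The morphism $\tilde c_j$ is the map induced on cohomology. Changing the splittings adds to $\tilde a_j$ a term $\tilde c_j\circ u+v\circ\tilde c_{j+1}$, where $u,v$ are extension classes. The transcendental component of this term vanishes if $c_j=c_{j+1}=0$. ∎

Enlarging $k(S)$ replaces each $B^j$ by a Hodge structure containing it as a direct summand. So it does not affect the non-vanishing of the canonical invariants in (ii).

**Comparison with Lewis's and Kerr's invariants.** Write $H^*(\eta)=\varinjlim H^*(U)$, and let $N^1B^j\subset B^j_{nt}$ be the kernel of $B^j\to H^j(\eta)$.

A cycle $z$ lies in $\mathcal L^j$ when, for small $U$, the map $\mathbf A\to R\Gamma(U)$ vanishes on $A^n[-n]$ for all $n<j$. Its restriction $\Psi_j(z)$ to $A^j[-j]$ induces $cl^j(z):A^j\to H^j(\eta)$. If $cl^j(z)=0$, then $\Psi_j(z)$ is the class $AJ^{j-1}(z)\in\operatorname{Ext}^1(A^j,H^{j-1}(\eta))$.

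The restriction of this class to $A^j_{tr}$ is $AJ^{j-1}(z)^{tr}$. It equals the image of $\tilde a_{j-1}$ in $\operatorname{Ext}^1(A^j_{tr},B^{j-1}/N^1)$. This group injects into $\operatorname{Ext}^1(A^j_{tr},H^{j-1}(\eta))$, since the cokernel of $B^{j-1}\to H^{j-1}(\eta)$ lies in $F^1$.

Hence $cl^j$ maps to $c_j$, and $(AJ^{j})^{tr}$ maps to $a_{j}$. Nothing is lost when $N^1B^j=B^j_{nt}$. This equality holds under GHC, and for $j\le2$ by the Lefschetz $(1,1)$ theorem.

**Lemma 2.2.** *Assume GHC. If $z\in\mathcal L^j$ and $c_j(z)=a_{j-1}(z)=0$, then $z\in\mathcal L^{j+1}$.*

*Proof.* By the comparison above, $\Psi_j(z)$ vanishes on $A^j_{tr}$.

Let $d=\dim Y$, so that $A^j=H^{j+2(d-p)}(Y)(d-p)$. By GHC, $A^j_{nt}$ lies in the image of $f_*$ for some $f:Y'\to Y$, where $Y'$ is smooth and projective, possibly disconnected, of dimension $p-1$. By specialization we may take $f$ over $k$.

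For dimension reasons $f^*z=0$. Hence $\Psi_j(z)\circ f_*=\Psi_j(f^*z)=0$. By semisimplicity, $\Psi_j(z)$ also vanishes on $A^j_{nt}$. ∎

## 3. The product formula

Let $G$ be the Mumford–Tate group of the sum of the finitely many Hodge structures under consideration. It is connected, reductive and defined over $\mathbb Q$. The spaces $H_\alpha\otimes\mathbb C$ are the isotypic components of the $G_{\mathbb C}$-module $H_{\mathbb C}$. Every submodule is the sum of its Hodge components, and isomorphic submodules have the same Hodge types.

For $\sigma\in\Gamma$, let $e_\sigma$ be the projector onto $\bigoplus_{\alpha\in\sigma\Phi(H)}H_\alpha$. It is the $\sigma$-conjugate of $e_1$, and $\ker e_1$ is the largest submodule of $H_{\mathbb C}$ contained in $F^1$. Thus the $e_\sigma$ commute with morphisms of Hodge structures and kill $H_{nt}$. When $H$ is simple, $\Gamma$ permutes the $\alpha$ transitively. So in general
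$$(H_{tr})_{\mathbb C}=\sum_\sigma e_\sigma H_{\mathbb C}.\tag{1}$$

Put $H^-=\bigoplus_{r\le0}H^{r,s}$, and let $H^\flat$ be the space of linear forms on $H_{\mathbb C}$ that vanish on $F^1$. Extend $\sigma$ to an automorphism of $\mathbb C$. The description of $e_1$ gives two facts.

* The space $e_1H_{\mathbb C}$ is spanned by the $G(\mathbb C)$-translates of $H^-$.
* The linear forms that factor through $e_\sigma$ are spanned by the $G(\mathbb C)$-translates of $\sigma(H^\flat)$.

For a sub-Hodge structure $W$ of the internal Hom $\underline{\operatorname{Hom}}(A,B)$, define its **support**
$$D(W)=\{\sigma\in\Gamma:\ e_\sigma\, W_{\mathbb C}\, e_1\neq0\}.$$
Call a Hodge structure *effective* if all its Hodge types $(r,s)$ have $r,s\ge0$.

**Lemma 3.1.** *For $W_i\subset\underline{\operatorname{Hom}}(A_i,B_i)$ we have*
$$D(W_1\otimes W_2)\supset D(W_1)\cap D(W_2).$$
*Equality holds if all $A_i$ and $B_i$ are effective.*

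*Proof.* By the two facts above, $\sigma\in D(W)$ if and only if there are $w\in W_{\mathbb C}$, $x\in A^-$ and $\lambda\in\sigma(B^\flat)$ for which the regular function
$$m_{\lambda,w,x}(g,h)=\lambda(h\,w(gx))$$
on $G_{\mathbb C}\times G_{\mathbb C}$ is nonzero. We have inclusions
$$A_1^-\otimes A_2^-\subset(A_1\otimes A_2)^-,\qquad B_1^\flat\otimes B_2^\flat\subset(B_1\otimes B_2)^\flat,$$
and the identity
$$m_{\lambda_1\otimes\lambda_2,\,w_1\otimes w_2,\,x_1\otimes x_2}=m_{\lambda_1,w_1,x_1}\cdot m_{\lambda_2,w_2,x_2}.$$
Since $G_{\mathbb C}\times G_{\mathbb C}$ is irreducible, a product of nonzero regular functions is nonzero. This proves the first claim.

In the effective case both inclusions are equalities. Every function $m$ attached to $W_1\otimes W_2$ is then a sum of such products, which proves the converse. ∎

For a morphism of Hodge structures $c:A\to B$, put $W(c)=\mathbb Qc$.

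Now let $H$ have weight $-1$ and let $\xi\in J(H)$. Define $W(\xi)$ to be the smallest sub-Hodge structure $W$ with $\xi\in J(W)$. It exists because $J$ is exact, being an additive functor on a semisimple category. Exactness also gives
$$W(f_*\xi)=f(W(\xi))\tag{2}$$
for every morphism $f$.

Apply this to $H=\underline{\operatorname{Hom}}(A,B)$, and write $D(x)=D(W(x))$ for $x=c$ or $x=\xi$. By (2), the support of a block matrix is the union of the supports of its entries.

**Lemma 3.2.**

*(i) The set $D(x)$ depends only on the transcendental component of $x$. It is nonempty if and only if that component is nonzero.*

*(ii) If $c$ has image $V$, then $D(c)=\{\sigma:\sigma\Phi(V)\cap\Phi(V)\neq\emptyset\}$. This set is stable under inversion, and contains $1$ if it is nonempty.*

*(iii) A class $\xi\in\operatorname{Ext}^1(A^{j+1},B^j)$ survives in Kerr's barred quotient if and only if $1\in D(\xi)$.*

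*Proof.* (i) The $e_\sigma$ kill the non-transcendental parts. If the transcendental component is nonzero, then by (1) we have $e_\sigma W(x)_{\mathbb C}e_\tau\ne0$ for some $\sigma,\tau$. Since $W(x)$ is rational, conjugating by $\tau^{-1}$ gives $\tau^{-1}\sigma\in D(x)$.

(ii) This follows from $e_\sigma c\,e_1=e_\sigma e_1c$.

(iii) Write $A=A^{j+1}$, $B=B^j$ and $W=W(\xi)$. Kerr's quotient is $J(\underline{\operatorname{Hom}}(A,B)/SF_h)$ [Ke, §2.1 and (4)]. Here $SF_h$ is the largest sub-Hodge structure contained in the sum of those $\operatorname{Hom}(A^{r,s},B^{r',s'})$ for which either $r',s\ge1$ or $s',r\ge1$.

The omitted summands are those with $r\le0$ and $r'=0$, together with their complex conjugates. So $\xi$ dies in the quotient if and only if the span $M=W_{\mathbb C}(A^-)$ lies in $F^1B_{\mathbb C}$.

If $e_1W_{\mathbb C}e_1=0$, then $M\subset\ker e_1\subset F^1$.

Conversely, suppose $M\subset F^1$. Let $P^+,P^-\subset G_{\mathbb C}$ be the opposite parabolic subgroups defined by the Hodge cocharacter. The group $P^+$ preserves $F^1$. The group $P^-$ preserves $A^-$ and $W_{\mathbb C}$, hence $M$. Since $P^+P^-$ is dense in $G_{\mathbb C}$, we get $gM\subset F^1$ for all $g$.

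Now $gM=W_{\mathbb C}(gA^-)$. So the submodule $W_{\mathbb C}(e_1A_{\mathbb C})$ lies in $F^1$, and is therefore killed by $e_1$. ∎

Thus $\mathsf C(z)=\bigcup_jD(c_j(z))$. Define
$$\mathsf A(z)=\bigcup_j D(a_j(z)).$$
This set is independent of the splittings when $V(z)=0$. A cycle is detectable if and only if $\mathsf C(z)\cup\mathsf A(z)\neq\emptyset$.

**Proposition 3.3 (product formula).** *Use the product splittings for $z=z_1\times z_2$. Then*
$$D(c_n(z))\supset\bigcup_{i+j=n}D(c_i(z_1))\cap D(c_j(z_2)),$$
$$D(a_n(z))\supset\bigcup_{i+j=n}\Big(\big[D(c_i(z_1))\cap D(a_j(z_2))\big]\cup\big[D(a_i(z_1))\cap D(c_j(z_2))\big]\Big).$$
*For zero-cycles both inclusions are equalities.*

*Proof.* We have $[Z_1\times Z_2]=[Z_1]\otimes[Z_2]$. So the blocks of $\tilde c_n(z)$ are $\pm\tilde c_i(z_1)\otimes\tilde c_j(z_2)$ with $i+j=n$. The possibly nonzero blocks of $\tilde a_n(z)$ are
$$\pm\tilde c_i(z_1)\otimes\tilde a_j(z_2)\in\operatorname{Ext}^1(A_1^i\otimes A_2^{j+1},B_1^i\otimes B_2^j),$$
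$$\pm\tilde a_i(z_1)\otimes\tilde c_j(z_2)\in\operatorname{Ext}^1(A_1^{i+1}\otimes A_2^{j},B_1^i\otimes B_2^j).$$
These occupy distinct positions in the block matrix. By (2), $W(c\otimes\xi)=W(c)\otimes W(\xi)$. Now apply Lemmas 3.1 and 3.2(i). For zero-cycles, all the $A^j$ and $B^j$ are effective. ∎

## 4. The non-vanishing statements

**Proof of Theorem 1.** The identity $[Z_1\times Z_2]=[Z_1]\otimes[Z_2]$ shows that $z=z_1\times z_2$ lies in $\mathcal L^{i+j}$. It also shows that $cl^{i+j}(z)=0$ if $cl^j(z_2)=0$. By Lemma 3.2(ii), $D(c_i(z_1))$ contains $1$, and it equals $\Gamma$ if $V$ is intersecting. Apply Proposition 3.3.

(a) We get $1\in D(c_{i+j}(z))$, so $cl^{i+j}(z)\ne0$.

(b) By Lemma 3.2(iii), $1\in D(a_{j-1}(z_2))$. Hence $1\in D(a_{i+j-1}(z))$, so $AJ^{i+j-1}(z)^{tr}\neq0$.

(c) We get $D(a_{i+j-1}(z))\supset D(a_{j-1}(z_2))\neq\emptyset$.

(d) If $z_2\notin\mathcal L^{j+1}$, then $c_j(z_2)$ or $a_{j-1}(z_2)$ is nonzero by Lemma 2.2. So $c_{i+j}(z)$ or $a_{i+j-1}(z)$ is nonzero. By Lemma 2.1, $z\notin\mathcal L^{i+j+1}$. ∎

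Proposition 3.3 and Lemma 3.2 also give **Theorem 2(a)** and the **"if" parts of Theorem 2(b) and (c)** directly. The "if" parts hold in any codimension.

Write $\iota\in\Gamma$ for complex conjugation.

**Lemma 4.1.** *For a nonzero abelian variety $X$, the Hodge structure $H^1(X)$ is intersecting if and only if $X$ is not of CM type.*

*Proof.* Let $\Phi=\Phi(H^1(X))$. Every character lies in $\Phi\cup\iota\Phi$. If $\Phi\cap\iota\Phi\ne\emptyset$, then $\Phi$ contains more than half of the characters, so it meets all its translates.

Hence $H^1(X)$ fails to be intersecting exactly when $\Phi\cap\iota\Phi=\emptyset$. This says that each $H_\alpha$ has a single Hodge type, that is, the Hodge cocharacter is central in the Mumford–Tate group. Equivalently, that group is a torus. ∎

The cycle $\delta_C$ has as a spread the Chow projector onto $h^1(C)$, so $V(\delta_C)=H^1(C)$. This proves the **"if" part of Theorem 3(b)**.

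## 5. A zero divisor over $\bar{\mathbb Q}$

Curves in a surface are used to produce zero-cycles over fields of transcendence degree one in [GGP] and [Ka]. Our curve also resembles the one in [Ke, Example 3].

We need its complex Abel–Jacobi class to be nonzero at an *algebraic* parameter. For this we use G-functions, in the spirit of [An] and [BBU].

### 5.1. The cycle and one of its periods

Let $E$ have CM by the imaginary quadratic field $K\subset\mathbb C$. Choose a model
$$E:\ w^2=q(s)=1+bs^2+s^4,\qquad b\in\bar{\mathbb Q}\setminus\{\pm2\}.$$
For small $t\ne0$, consider the smooth projective curves
$$T_t:\ w_1^2=q(s),\quad w_2^2=q(t/s),$$
$$E_t:\ v^2=(1+bx+x^2)(x^2+bt^2x+t^4),$$
and the maps
$$f=((s,w_1),(t/s,w_2)):T_t\to E^2,\qquad \phi=(s^2,s^2w_1w_2):T_t\to E_t.$$

Choose origins on $E$ and $E_t$. On an elliptic curve, $\frac12(\mathrm{id}-[-1])$ is the Chow projector onto $h^1$. Set
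$$Z_t=\tfrac18\sum_{\epsilon\in\{\pm1\}^3}\epsilon_1\epsilon_2\epsilon_3\;\epsilon_*(f,\phi)_*[T_t]\ \in CH^2(E\times E\times E_t).$$
The averaging operator projects cohomology onto $H^1\otimes H^1\otimes H^1$. So $Z_t$ is homologically trivial, and its Abel–Jacobi class lies in this Künneth component.

Let $\omega=ds/w$, let $\varpi$ be a nonzero period of $\omega$, and put $\Omega=pr_1^*\omega\wedge pr_2^*\omega$. The periods of $\Omega$ on $H_2(E^2,\mathbb Q)$ form the set $K\varpi^2$. Write
$$q(s)^{-1/2}=\sum_{n\ge0} b_ns^{2n},\qquad y(t)=\sum_{n\geq0}\frac{b_n^2}{2n+1}\,t^{2n+1}.$$
Let $\lambda\subset E_t$ be the loop on which $|x|=|t|$ and $v/x$ is close to $1$. Let $\alpha\in H^1(E_t,\mathbb Q)$ be its Poincaré dual. Then $\Omega\wedge\alpha\in F^2H^3(E^2\times E_t)$.

**Lemma 5.1.** *If $\Xi$ is a rational $3$-chain with $\partial\Xi=Z_t$, then*
$$\int_\Xi\Omega\wedge\alpha\equiv\pm4\pi i\,y(t)\pmod{K\varpi^2}.$$

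*Proof.* The preimage $\phi^{-1}(\lambda)$ consists of two circles over $|s|=|t|^{1/2}$. On them $(w_1,w_2)$ is close to $(1,1)$ and to $(-1,-1)$ respectively. Their images under $f$ bound the discs $\gamma_\pm\subset E^2$ given, on the same sheets, by
$$(s_1,s_2)=(\sqrt t\,u,\ \sqrt t\,\bar u),\qquad |u|\le1.$$
On each disc,
$$\int_{\gamma_\pm}\Omega=\sum_{m,n}b_mb_nt^{m+n+1}\int_{|u|\le1}u^{2m}\bar u^{2n}\,du\wedge d\bar u=-2\pi i\,y(t).$$

Let $T'\subset E^2$ be the union of the curves $(\pm1,\pm1)f(T_t)$. Since $\Omega$ vanishes on complex curves, it defines a class in $H^2(E^2,T';\mathbb C)$.

The chain $\Xi$ defines a class in $H_3(E^2\times E_t,\,T'\times E_t)$. Its slant product $\Xi/\alpha\in H_2(E^2,T';\mathbb Q)$ satisfies $\int_{\Xi/\alpha}\Omega=\pm\int_\Xi\Omega\wedge\alpha$. The boundary of $\Xi/\alpha$ is $\pm[Z_t]/\alpha\in H_1(T')$.

We have $(f,\phi)_*[T_t]/\alpha=\pm f_*[\phi^{-1}(\lambda)]$ and $[-1]^*\alpha=-\alpha$. So, up to sign, $\Xi/\alpha$ has the same boundary as
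$$\gamma=\tfrac14\sum_{\epsilon_1,\epsilon_2}\epsilon_1\epsilon_2\,(\epsilon_1,\epsilon_2)_*(\gamma_++\gamma_-).$$
Two relative classes with the same boundary differ by a class from $H_2(E^2,\mathbb Q)$. Finally, $\int_\gamma\Omega=-4\pi i\,y(t)$. ∎

### 5.2. Choosing an algebraic parameter

We use the linear case of the Bombieri–André principle of global relations ([Bo], [An, VII.5.2]):

> Let $K'$ be a number field. Let $y_1,\dots,y_m\in K'[[t]]$ be G-functions that are linearly independent over $K'(t)$ and whose $K'(t)$-span is stable under $d/dt$. Let $R_v$ be their least radius of convergence at the place $v$. Consider the $\xi\in K'^\times$ for which some nontrivial $K'$-linear relation among the $y_i(\xi)$ holds at every place $v$ with $|\xi|_v<\min(1,R_v)$. These $\xi$ have bounded height.

Algebraic power series are G-functions. The class of G-functions is closed under Hadamard product, differentiation, integration and the substitution $t\mapsto t^2$. Hence $y(t)$ and $y(t^2)$ are G-functions.

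**Lemma 5.2.** *There are arbitrarily small $t\in\bar{\mathbb Q}^\times$ such that $E_t$ has no CM and $\pi i\,y(t)\notin K\varpi^2$.*

*Proof.* Fix a number field $K'\subset\mathbb C$ that contains $b$ and strictly contains $K$.

As $t\to0$, exactly two branch points of $E_t$ collide, so $j(E_t)$ is a nonconstant rational function of $t$. The field $K'$ contains only finitely many CM $j$-invariants. Hence $E_t$ has no CM for all sufficiently small nonzero $t\in K'$.

Suppose that $\pi i\,y(t)\in K\varpi^2$ for all sufficiently small $t\in K'$. The function $r(t)=y(t^2)/y(t)$ has a simple zero at $0$, and it then takes values in $K$ at all sufficiently small $t\in K'$.

*Case 1: $r\in K'(t)$.* Choose a $K$-embedding $\theta:K'\to\mathbb C$ other than the inclusion. Then $r(t)=r^\theta(\theta t)$ for all small $t\in K'$. Since $K$ is imaginary, $\theta$ and the inclusion define different complex places. By weak approximation, the pairs $(t,\theta t)$ are dense in $\mathbb C^2$. So $r(t)=r^\theta(t')$ on a nonempty open subset of $\mathbb C^2$, and $r$ is constant. This is a contradiction.

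*Case 2: $r\notin K'(t)$.* Complete $y(t),y(t^2)$, using some of their derivatives, to a basis of the $K'(t)$-span of these two series and all their derivatives.

The field $K'$ has at least two archimedean places. By Dirichlet's theorem, it has a unit $\varepsilon$ with $|\varepsilon|<1$ at the given place and $|\varepsilon|_v>1$ at all other archimedean places. For $\xi=\varepsilon^n$, the given place is the only one with $|\xi|_v<1$.

For large $n$, the $K$-linear relation $y(\xi^2)=r(\xi)y(\xi)$ holds at that place. The heights of the $\varepsilon^n$ are unbounded, which contradicts the principle above. ∎

### 5.3. Proof of Theorem 3(a)

We use contravariant Chow motives [Sc], with Lefschetz motive $\mathbb L$. Fix $t$ as in Lemma 5.2 and put $E'=E_t$. Regard the first factor $E$ as $S$, and $E\times E'$ as $Y$. Then $Z_t$ is a morphism $h^1(E)\otimes h^1(E')\to h^1(E)$.

Choose $\rho\in\operatorname{End}h^1(E)\cong K$ with $\rho^2=-d$, where $d$ is a positive integer. Put
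$$Z_E=\tfrac12\big(Z_t+d^{-1}\rho\circ Z_t\circ(\rho\otimes1)\big).$$
This is the $K$-antilinear part of $Z_t$: it satisfies $\rho\circ Z_E=-Z_E\circ(\rho\otimes1)$. Let $z_E$ be its generic fibre. The cycle $Z_E$ is homologically trivial, and its only possibly nonzero invariant is $\tilde a_1$. So $z_E\in\mathcal L^2$.

**Non-vanishing.** The Hodge structure $\underline{\operatorname{Hom}}(H^1(E)\otimes H^1(E'),H^1(E))$ is the sum of its $K$-linear and $K$-antilinear parts. The class $\tilde a_1(z_E)$ is the antilinear component of $AJ(Z_t)$.

Under Poincaré duality, the linear part corresponds to $M\otimes H^1(E')$, where $M\subset H^1(E)^{\otimes2}$ is the part of type $(1,1)$. It pairs to zero with $\Omega\wedge\alpha$. So $\tilde a_1(z_E)=0$ would imply $\int_\Xi\Omega\wedge\alpha\in K\varpi^2$, contrary to Lemmas 5.1 and 5.2.

**The support.** Write $H^1(E)_{\mathbb C}=\ell\oplus\bar\ell$ with $\ell=H^{0,1}$, and put $\Gamma_K=\operatorname{Gal}(\bar{\mathbb Q}/K)$. On $H^1(E)$, the projector $e_\sigma$ has image $\ell$ if $\sigma\in\Gamma_K$, and image $\bar\ell$ otherwise.

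Since $E'$ has no CM, $H^1(E')_{\mathbb C}$ is an irreducible $G_{\mathbb C}$-module. So on $H^1(E)\otimes H^1(E')$, the image of $e_1$ is $\ell\otimes H^1(E')$. A nonzero rational antilinear map sends this space onto $\bar\ell$. Therefore
$$\mathsf A(z_E)=\Gamma\setminus\Gamma_K.\tag{3}$$
In particular $a_1(z_E)\neq0$, so $AJ^1(z_E)^{tr}\ne0$.

**Vanishing of the product.** We use the following observation.

> $(*)$ A morphism $h(Y)\to h(S)$ that factors through $P\otimes\mathbb L$, with $P$ effective, has zero generic fibre.

Indeed, a morphism $h(X)\otimes\mathbb L\to h(S)$ is a cycle of dimension $\dim S-1$ on $X\times S$. The composite is therefore supported over a proper closed subset of $S$.

Extend coefficients to $\bar{\mathbb Q}$, which does not affect vanishing. Then $h^1(E)=\ell\oplus\bar\ell$ as motives. We have $\ell\otimes\bar\ell\cong\mathbb L$, since it is a nonzero summand of $\operatorname{Sym}^2h^1(E)\cong\mathbb L$. By antilinearity, $Z_E=Z'+Z''$ with
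$$Z':\ell\otimes h^1(E')\to\bar\ell,\qquad Z'':\bar\ell\otimes h^1(E')\to\ell.$$

Suppose $\operatorname{Jac}(C)$ is isogenous to $E^g$. Then $h^1(C)\cong(\ell\oplus\bar\ell)^{\oplus g}$, and $\mathrm{id}_{h^1(C)}\otimes Z_E$ is a spread of $\delta_C\times z_E$. The target of $\mathrm{id}_\ell\otimes Z'$ is $\mathbb L$. The source of $\mathrm{id}_{\bar\ell}\otimes Z'$ is $\mathbb L\otimes h^1(E')$. The same holds for $Z''$ with $\ell$ and $\bar\ell$ exchanged. By $(*)$, $\delta_C\times z_E=0$.

**The converse.** Suppose $\delta_C\times z_E=0$, and let $\Phi=\Phi(H^1(C))$. By Theorem 2(a) and (3), $\sigma\Phi\cap\Phi=\emptyset$ for all $\sigma\notin\Gamma_K$. As $\Phi$ contains at least half of the characters, $\sigma\Phi$ is the complement of $\Phi$ for all such $\sigma$. Hence $\Gamma_K$ preserves $\Phi$.

Taking $\sigma=\iota$ shows that $e_1H^1(C)_{\mathbb C}=H^{0,1}(C)$. So $H^{0,1}(C)$ is defined over $K$. Thus $K$ acts on $H^1(C)$ by Hodge endomorphisms, through a single embedding on $H^{0,1}(C)$. A $K$-basis gives $H^1(C)\cong H^1(E)^{\oplus g}$. ∎

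## 6. Sharpness

The centre of the endomorphism algebra of a Hodge structure is a product of totally real and CM fields. So each set $\mathsf C(z)$ or $\mathsf A(z)$ is the preimage of a subset of $\operatorname{Gal}(L_0/\mathbb Q)$, for some Galois CM field $L_0$.

**Lemma 6.1.** *Let $L$ be a Galois CM field, and let $\sigma\in\operatorname{Gal}(L/\mathbb Q)$ with $\sigma\ne\iota$. There is a zero-cycle $u$, whose spread is a Chow projector on a CM abelian variety over $\bar{\mathbb Q}$, such that $\mathsf C(u)$ is the preimage of $\{1,\sigma,\sigma^{-1}\}$.*

*Proof.* Let $\Theta_1,\dots,\Theta_m\subset\operatorname{Gal}(L/\mathbb Q)$ be all the CM types containing $\{1,\sigma\}$. Their intersection is $\{1,\sigma\}$. Indeed, for any other $\tau$, the set $\{1,\sigma,\iota\tau\}$ contains no conjugate pair, so it extends to a CM type, which omits $\tau$.

Choose abelian varieties $X_n/\bar{\mathbb Q}$ with CM by $L$ such that the $\tau$-eigenline of $H^1(X_n)$ has type $(0,1)$ exactly when $\tau\in\Theta_n$. The algebra $L^{\otimes m}$ acts on $\bigotimes_nh^1(X_n)$. Let $U$ be the summand cut out by the idempotent corresponding to the multiplication map $L^{\otimes m}\to L$. Let $u$ be the generic fibre of the projector onto $U$.

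The realization of $U$ is a sum of $G$-stable lines $U_\tau$, each the tensor product of the $\tau$-eigenlines. We have $U_\tau\not\subset F^1$ exactly when $\tau\in\{1,\sigma\}$. Hence $\gamma\in\mathsf C(u)$ if and only if $\gamma\{1,\sigma\}$ meets $\{1,\sigma\}$. ∎

**Proof of "only if" in Theorem 2(c).** Suppose no $a_j(z_2)$ survives in the barred quotient. Then $1\notin\mathsf A(z_2)$ by Lemma 3.2(iii). Take $L_0$ for the set $\mathsf A(z_2)$, and apply Lemma 6.1 with $L=L_0$ and $\sigma=1$. Then $V(u)\ne0$ and $\mathsf C(u)\cap\mathsf A(z_2)=\emptyset$. So $u\times z_2$ is not detectable. ∎

**Proof of "only if" in Theorem 2(b).** Suppose $\sigma_0\notin\mathsf C(z_1)$, and take $L_0$ for the set $\mathsf C(z_1)$. Choose imaginary quadratic fields $K,K_1$ such that $L=L_0KK_1$ has degree $4$ over $L_0$.

Choose $\sigma\in\operatorname{Gal}(L/\mathbb Q)$ that equals $\sigma_0$ on $L_0$, is nontrivial on $K$, and is trivial on $K_1$. Then $\sigma\neq\iota$. Let $u$ be as in Lemma 6.1, let $E$ have CM by $K$, and put
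$$z_2=u\times z_E .$$

This cycle has a homologically trivial spread. By Proposition 3.3 and (3), $\mathsf A(z_2)=\mathsf C(u)\setminus\Gamma_K$, which is the preimage of $\{\sigma,\sigma^{-1}\}$. So $z_2$ is detectable.

The set $\mathsf C(z_1)$ is stable under inversion, so it is disjoint from $\mathsf A(z_2)$. By Theorem 2(a), $z_1\times z_2$ is not detectable. ∎

Together with Lemma 4.1, this also completes the proof of **Theorem 3(b)**.

**Proof of Theorem 3(c).** Take $z=u\times z_E$ as in the last proof, with $z_1=\delta_C$. Put $M=h^1(C)\otimes U$. Then $\mathrm{id}_M\otimes Z_E$ is a spread of $\delta_C\times z$, and
$$D(\mathrm{id}_M)=\mathsf C(\delta_C)\cap\mathsf C(u)\subset\Gamma_K.$$
With $\bar{\mathbb Q}$-coefficients, the CM algebras split $M$ into rank-one motives $\chi$, which $\Gamma$ permutes.

Fix $\chi$. We claim that for at least one of $\chi\otimes\ell$ and $\chi\otimes\bar\ell$, all Galois conjugates have realization in $F^1$. Otherwise there are $\tau\in\Gamma_K$ and $\tau'\notin\Gamma_K$ such that neither $\tau\chi$ nor $\tau'\chi$ lies in $F^1$. Then $\tau'\tau^{-1}\in D(\mathrm{id}_M)\setminus\Gamma_K$, a contradiction.

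So one of these two motives is a summand of $P_{\bar{\mathbb Q}}$, where $P$ is a rational summand of $M\otimes h^1(E)$ whose twisted realization $H(P)(1)$ is effective. We now use three facts.

1. Every effective Hodge structure of CM type occurs, without twist, in the cohomology of CM abelian varieties [Ab].
2. By the Hodge conjecture for CM abelian varieties, there are then morphisms $P\to Q\otimes\mathbb L\to P$, with $Q$ effective, whose composite is homologous to the identity.
3. Homologically trivial endomorphisms of summands of motives of abelian varieties are nilpotent [Ki]. So this composite is invertible.

Thus $P$ is a summand of $Q\otimes\mathbb L$. Each of the morphisms $\mathrm{id}_\chi\otimes Z'$ and $\mathrm{id}_\chi\otimes Z''$ therefore has a source or a target that is a summand of an effective motive tensored with $\mathbb L$. By $(*)$, $\delta_C\times z=0$. ∎

## References

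[Ab] S. Abdulali, *Hodge structures of CM-type*, J. Ramanujan Math. Soc. 20 (2005).

[An] Y. André, *G-functions and Geometry*, Vieweg, 1989.

[BBU] G. Baldi, G. Binyamini, D. Urbanik, *Algebraic Hodge generic points are dense*, arXiv:2606.08882.

[Be] A. Beilinson, *Notes on absolute Hodge cohomology*, Contemp. Math. 55 (1986).

[Bo] E. Bombieri, *On G-functions*, in *Recent Progress in Analytic Number Theory*, vol. 2, Academic Press, 1981.

[GGP] M. Green, P. Griffiths, K. Paranjape, *Cycles over fields of transcendence degree one*, arXiv:math/0211270.

[Ka] B. Kahn, *Albanese kernels and Griffiths groups*, arXiv:1711.04335.

[Ke] M. Kerr, *Exterior products of zero-cycles*, arXiv:math/0504085.

[KL] M. Kerr, J. Lewis, *The Abel–Jacobi map for higher Chow groups, II*, arXiv:math/0611333.

[Ki] S. Kimura, *Chow groups are finite dimensional, in some sense*, Math. Ann. 331 (2005).

[Le] J. Lewis, *A filtration on the Chow groups of a complex projective variety*, Compositio Math. 128 (2001).

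[RS1] A. Rosenschon, M. Saito, *Cycle map for strictly decomposable cycles*, arXiv:math/0104079.

[RS2] A. Rosenschon, M. Saito, *Nonvanishing of external products for higher Chow groups*, arXiv:math/0112058.

[Sc] A. Scholl, *Classical motives*, Proc. Sympos. Pure Math. 55, Part 1 (1994).
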